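# The Brin–Higman–Thompson monoids are of type F∞

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Witt and Elliott proved that the monoids tot nM_{k,r} are finitely presented. Cirpons, Elliott, Levine and Mitchell proved the same for the partial and inverse monoids in dimension n = 1. We prove that, for all n, k and r, the total, partial, inverse and surjective monoids, and all their intersections, have free cellular resolutions with finitely many cells in each dimension. In particular, they are finitely presented, have finite derivation type, and are of type bi-F∞.

## 1. Introduction

Fix n, r ≥ 1 and k ≥ 2, and let 𝔠 = ({0,…,k−1}^ω)^n. A *cone* is a subset {i} × w𝔠 of ℕ × 𝔠, where w is an n-tuple of finite words. It has *depth* N if all these words have length N. Between any two cones there is a *canonical* bijection (i, wx) ↦ (j, w′x).

An *object* is a finite, possibly empty, union of cones. A *morphism* Y → Z is a partial map whose domain is a finite disjoint union of cones in Y, each mapped canonically onto a cone in Z. We compose from right to left. Our results are unaffected by passing to opposite monoids.

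For a set Π ⊆ {total, injective, surjective}, let 𝒞^Π be the category of morphisms having all the properties in Π. Put X_r = {0,…,r−1} × 𝔠, and let M^Π be the endomorphism monoid of X_r in 𝒞^Π. These eight monoids include the following.

| Π | M^Π | Name for n = 1 in [CELM] |
|---|---|---|
| {total} | tot nM_{k,r} | TV_{k,r} |
| ∅ | nM_{k,r} | PTV_{k,r} |
| {injective} | Inv nM_{k,r} | IV_{k,r} |
| {surjective} | sur nM_{k,r} | |
| all three | the group nV_{k,r} | V_{k,r} |

### Previous results

Birget introduced the monoids M_{k,1} and nM_{k,1} and proved that they are finitely generated [Bi1, Bi2]. He asked whether nM_{k,1} is finitely presented; see also [dWE, §7].

Extending an unpublished argument of Thompson, de Witt and Elliott [dWE] proved that tot nM_{k,r} is finitely presented. The strongest later result I know of is that of Cirpons, Elliott, Levine and Mitchell [CELM]. As stated in their abstract, it is that the one-dimensional monoids PTV_{k,r} and IV_{k,r} are finitely presented.

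For the groups of units much more is known. They are of type F∞, by work of Brown [Br], Fluch–Marschler–Witzel–Zaremsky [FMWZ], and Martínez-Pérez–Matucci–Nucinkis [MMN].

### New results

A *q-cell* is a pair (D,S) of finite simplicial sets whose realisation is a q-ball with its boundary. To *attach* it to a simplicial monoid F along a map S → F is to form the pushout of simplicial monoids F ⊔_{S\*} D\*, where \* denotes the free monoid.

A *resolution* of a monoid M is a homomorphism of simplicial monoids F → M with contractible fibres, where F = ⋃F^q, F^{−1} = {1}, and F^q is obtained from F^{q−1} by attaching q-cells. Thus 0-cells are generators, 1-cells are relations, 2-cells are relations among relations, and so on. The resolution has *finite type* if it has finitely many q-cells for each q.

**Theorem A.** For all n, r ≥ 1, k ≥ 2 and all Π, the monoid M^Π has a resolution of finite type.

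**Corollary B.** Each monoid M^Π

1. is finitely presented;
2. has finite derivation type in the sense of Squier [SOK];
3. is of type bi-FP∞ and bi-F∞, and hence of type left- and right-F∞.

Moreover, every resolution of M^Π has cells in infinitely many dimensions. So "finite type" cannot be improved to "finite".

Here bi-FP∞ means that ℤM has a resolution by finitely generated free ℤM-bimodules. Its topological counterpart bi-F∞ is defined in [GS].

Part 1 contains the finite presentability theorems quoted above, and its proof does not use them. It answers Birget's question in every dimension. It also covers the higher-dimensional inverse monoids, the surjective monoids and the intersections. To my knowledge, Theorem A and the two-sided properties in parts 2 and 3 are new for all seven families that are not groups, even for Thompson's original monoid tot M_{2,1}. The group case is an input to the proof.

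### Method

We consider chains of morphisms in which every composite is at most m-to-one. Such chains of a given length fall into finitely many isomorphism classes, each with automorphism group of type F∞ (§3). When m is large, they determine the monoid up to any prescribed homotopical degree (§4). A compactness argument then gives the resolution (§5).

The restriction to bounded chains is modelled on Stein's complexes for Thompson groups [St]. Lemma 4.2 is a directed version of Bestvina–Brady Morse theory [BB]. Section 5 follows the cell-attaching method of Wall [Wa], using almost compactness as in [Lu2, §7.2.4].

## 2. Tools

A space is *d-connected* if it is nonempty and π_i is trivial for i ≤ d. It is *d-truncated* if π_i is trivial for i > d. Posets are identified with their nerves.

We use the following published results.

**(T1)** The centraliser of every finite subgroup of nV_{k,s} is of type F∞ [MMN, Theorem 3.1 and §4].

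**(T2)** Let L be a finite semimodular lattice, for example a Boolean lattice or a product of partition lattices. Choose s ranks strictly between the bottom and the top. The elements of these ranks form a shellable poset of dimension s−1, which is therefore (s−2)-connected [Bj, §§3–4].

**(T3)** A poset map φ: P → P′ is a homotopy equivalence if all the posets φ^{−1}(P′_{≤y}) are contractible, or if all the posets φ^{−1}(P′_{≥y}) are contractible [Qu].

We also use basic ∞-category theory, as in [Lu1]. Every simplicial set presents an ∞-category through the Joyal model structure. So does every simplicial category, and in particular every simplicial monoid, viewed as having one object. We write Map_K(x,y) for a mapping space inside K, and Map(𝒜,ℰ) for the space of functors 𝒜 → ℰ.

**(T4)** A *necklace* is a string Δ^{p_1} ∨ ⋯ ∨ Δ^{p_s} of simplices, with the last vertex of each glued to the first vertex of the next. For any simplicial set K, the space Map_K(x,y) is naturally equivalent to the nerve of the category of necklaces mapping to K with endpoints x and y [DS, §5]. In particular, mapping spaces commute with increasing unions.

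**(T5)** A simplicial map K × Δ¹ → K′ from G to H, with component edges η_x, presents a natural transformation. So the maps γ ↦ η_y∘Gγ and γ ↦ Hγ∘η_x, from Map_K(x,y) to Map_{K′}(Gx,Hy), are homotopic.

**(T6)** Let J^q be the nerve of the groupoid with q+1 objects and exactly one arrow from each object to each object. A homotopy equivalence of simplicial sets with respect to the interval J¹ presents an equivalence of ∞-categories. For an ∞-category ℰ, let ℰ_• be the simplicial space with ℰ_p = Map(Δ^p,ℰ). Then Map(K,ℰ) ≃ Map(K,ℰ_•) for every simplicial set K. On the right, K is viewed as a levelwise discrete simplicial space [JT].

Call an ∞-category *locally d-truncated* if all its mapping spaces are d-truncated. Truncating mapping spaces gives a left adjoint τ_d to the inclusion of these ∞-categories. They are closed under filtered colimits.

**Definition.** An ∞-category 𝒜 is *almost compact* if, for every d ≥ 0, the functor Map(𝒜,−) preserves filtered colimits of locally d-truncated ∞-categories.

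## 3. Bounded chains

The *class* [W] ∈ ℤ/(k−1) of an object W is the number of cones in a partition of W into cones. Splitting a cone in one coordinate adds k−1 to this number, and any partition can be split in this way into cones of any sufficiently large common depth. So the class is well defined, and two nonempty objects are isomorphic exactly when they have the same class. In particular, there are finitely many isomorphism classes of objects.

We form disjoint unions of objects, and products of objects with finite sets, by relabelling the coordinate in ℕ.

Let 𝒞^Π_r be the full subcategory of 𝒞^Π on the objects isomorphic to X_r. It is equivalent to the one-object category M^Π. From now on, 𝒟 denotes either 𝒞^Π or 𝒞^Π_r.

Fix m ≥ 1. A morphism is *bounded* if every point has at most m preimages. A chain W_0 → ⋯ → W_p is *bounded* if all its composites W_i → W_j are bounded. The bounded chains form a simplicial subset

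K = K_m(𝒟)

of the nerve of 𝒟. Boundedness is invariant under isomorphism of chains.

**Lemma 3.1.** Let W_0 → ⋯ → W_j be any chain, and let C ⊆ W_j be a cone of sufficiently large depth. The preimage of C in each W_i is a finite disjoint union of cones, called *sheets*, each mapped canonically onto C. The sheets are unique, and the maps of the chain take sheets canonically onto sheets.

*Proof.* Suppose f is canonical on each of the cones C_1,…,C_s partitioning its domain. If all the words defining C are long enough, then C is contained in or disjoint from each f(C_t). This proves existence for one map. As the depth of C grows, so do all the words defining its sheets. Existence for a chain therefore follows by induction.

Two canonical maps out of C that agree on a nonempty open set are equal. Hence the sheets are exactly the cones that are mapped canonically onto C. ∎

**Lemma 3.2.** The groupoid 𝒢_p of bounded chains W_0 → ⋯ → W_p in 𝒟 has finitely many isomorphism classes. All its automorphism groups are of type F∞.

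*Proof.* Given such a chain, join each point of W_i to its image in W_{i+1}, if it has one. Each component of the resulting graph on ⊔W_i is a tree with a unique root, namely its point with no image. If the root lies in W_j, then the part of the tree in W_i, for i ≤ j, is a fibre of W_i → W_j. So each level has at most m points. There is only a finite set 𝒯 of isomorphism types of such levelled trees.

By Lemma 3.1, the roots of the trees of type T form an object Z_T, and the chain is isomorphic to

⊔_{T∈𝒯} T × Z_T.

Each Z_T has finitely many possible isomorphism types. This proves the first assertion.

An automorphism of the chain preserves the types of the trees, and so induces an automorphism of each Z_T. Every automorphism of Z_T lifts to T × Z_T by acting on the second factor. The automorphisms of T × Z_T fixing the roots are exactly the locally constant functions Z_T → Aut T. So the automorphism group of the chain is

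∏_{T∈𝒯} LC(Z_T, Aut T) ⋊ Aut Z_T,

where LC denotes the group of locally constant functions.

Let H be a finite group and Z a nonempty object. Then LC(Z,H) ⋊ Aut Z is the centraliser in Aut(H × Z) of H acting by right translation. Since Aut(H × Z) ≅ nV_{k,s} for some s, this centraliser is of type F∞ by (T1). A finite product of groups of type F∞ is of type F∞. ∎

**Proposition 3.3.** The ∞-category presented by K is almost compact.

*Proof.* Define a bisimplicial set X by X_{p,q} = Hom(Δ^p × J^q, K). An element of X_{p,q} is a string of q isomorphisms between bounded p-chains. So X_p := X_{p,•} is the nerve of 𝒢_p. By Lemma 3.2, it is equivalent to a CW complex with finitely many cells in each dimension.

In the other direction, X_{•,q} = K^{J^q}. The constant map K → K^{J^q} is a J¹-homotopy equivalence. The simplicial space X is the homotopy colimit over q of the levelwise discrete simplicial spaces X_{•,q}. Hence (T6) gives natural equivalences

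Map(X,ℰ_•) ≃ lim_q Map(K^{J^q},ℰ) ≃ Map(K,ℰ).  (1)

Now let ℰ be locally d-truncated. Every ℰ_p is then (d+1)-truncated. For p ≥ 2, the inclusion ∂Δ^p → Δ^p changes only the mapping space from 0 to p, where it induces S^{p−2} → pt. So it becomes an equivalence under τ_d when p ≥ d+3. For these p we get ℰ_p ≃ Map(∂Δ^p,ℰ). This says that ℰ_• is right Kan extended from its restriction to degrees at most d+2.

The left side of (1) can therefore be computed on the finite category Δ_{≤d+2}. By the bar construction, it is the totalisation of a cosimplicial space whose terms are finite products of spaces Map(X_p,ℰ_{p′}).

These terms are all (d+1)-truncated, so the totalisation equals a finite partial totalisation, at a stage depending only on d. Each Map(X_p,ℰ_{p′}) depends only on the (d+2)-skeleton of a CW model of X_p, which we may take finite. Finally, ℰ ↦ ℰ_{p′} preserves filtered colimits. Since finite limits of spaces commute with filtered colimits, the proposition follows. ∎

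## 4. Bounded chains approximate the monoid

Fix d ≥ 0 and put **m = (d+3)(k−1)**. Note that m ≥ k. For a morphism f: Y → Z of 𝒟, let Path_𝒟(f) be the fibre over f of the map Map_K(Y,Z) → Hom_𝒟(Y,Z).

**Proposition 4.1.** Every space Path_𝒟(f) is d-connected.

If Π contains "injective", then K is the whole nerve of 𝒟 and there is nothing to prove. We assume for the rest of this section that it does not.

### 4.1. Factorisations

Let Fact(f) be the category of factorisations (u,W,v) of f in 𝒟, where u: Y → W, v: W → Z and vu = f. A morphism (u,W,v) → (u′,W′,v′) is a morphism g: W → W′ of 𝒟 with gu = u′ and v′g = v. Let K_f be the simplicial set of bounded chains in Fact(f). Put **0** = (id,Y,f) and **1** = (f,Z,id).

A necklace in K with composite f lifts uniquely to a necklace in K_f from **0** to **1**: label each vertex by the composites before and after it. Every necklace from **0** to **1** arises in this way. So (T4) gives

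Path_𝒟(f) ≃ Map_{K_f}(**0**,**1**).  (2)

### 4.2. A directed Morse lemma

Let P be a poset with greatest element 1. Let ≼ be a reflexive relation contained in ≤ such that

x ≼ z and x ≤ y ≤ z imply y ≼ z.  (3)

Let K(P) be the simplicial set of chains x_0 ≤ ⋯ ≤ x_p with x_i ≼ x_j for all i ≤ j.

**Lemma 4.2.** Let h: P → ℕ be order-reversing, with h(1) = 0. Suppose that:

- x ≼ 1 whenever h(x) = 0;
- whenever x ≼ y and h(x) = h(y) > 0, the poset Lk(x,y) = {z ≥ y : x ≼ z, h(z) < h(y)} is d-connected.

Then Map_{K(P)}(x,1) is d-connected for every x ∈ P.

*Proof.* Call a map i: A → B of simplicial sets *d-final* if lim G → lim i\*G is an equivalence for every presheaf G of d-truncated spaces on B. These maps are closed under composition. If i and ji are d-final, then so is j. Also, d-final inclusions are closed under pushout and transfinite composition, because taking limits of G turns these constructions into pullbacks and inverse limits.

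We have lim i\*G = Map(i_!(pt), G), where i_! is left Kan extension. So i is d-final exactly when the d-truncation of i_!(pt) is terminal. Equivalently,

colim_{a∈A} Map_B(b, ia) is d-connected for every vertex b of B.  (4)

It therefore suffices to show that {1} → K(P) is d-final.

Let Λ be a d-connected poset and T any simplicial set. The inclusion of Λ in the join T ⋆ Λ is d-final, because the colimit in (4) is contractible for b ∈ Λ and is equivalent to Λ for b ∈ T. Applying this with T = ∂Δ^p and T = Δ^p shows that

∂Δ^p ⋆ Λ → Δ^p ⋆ Λ is d-final.  (5)

Let K^t be the full simplicial subset of K(P) on the vertices with h ≤ t. By the first hypothesis, K^0 has the form T ⋆ {1}. So {1} → K^0 is d-final.

Now let t > 0. A nondegenerate simplex of K^t not in K^{t−1} consists of a simplex σ = (x_0 < ⋯ < x_p) of K(P) with all vertices at height t, followed by a possibly empty chain in Lk(x_0,x_p). Conversely, by (3), every such concatenation lies in K^t. Thus K^t is obtained from K^{t−1} by attaching Δ^p ⋆ Lk(x_0,x_p) along ∂Δ^p ⋆ Lk(x_0,x_p) for each σ, in order of increasing p. By (5), K^{t−1} → K^t is d-final. Hence so is {1} → K(P). ∎

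### 4.3. The surjective categories

Suppose that Π contains "surjective". Put e = 1 if 𝒟 = 𝒞^Π, and e = k−1 if 𝒟 = 𝒞^Π_r. Congruences in this subsection are modulo e unless stated otherwise.

Surjective partial maps are epimorphisms, so Fact(f) is a preorder. Let P be its poset of isomorphism classes. Write x ≼ y if x ≤ y and the morphism from x to y is bounded. Condition (3) holds, because precomposing with a surjection cannot decrease the size of a fibre. Choosing representatives shows that K_f → K(P) is a J¹-homotopy equivalence. By (2) and (T6), we must show that Map_{K(P)}(**0**,**1**) is d-connected.

**The structure of P.** Put U = Y ∖ dom f, and define two posets.

- E consists of the isomorphism classes of factorisations a = (dom f → W_a → Z) of f into total surjections.
- Q consists of the isomorphism classes of surjective partial morphisms b: U → W_b. Here b ≤ b′ means that b′ factors through b.

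Define ≼ on E and Q as on P, and write [b] = [W_b]. If f is total, then Q is a point.

For any factorisation (u,W,v) we have u^{−1}(dom v) = dom f. Splitting W into dom v and its complement therefore identifies P with the subposet of E × Q on which [W_a] + [b] ≡ [Z]. Both ≤ and ≼ are computed coordinatewise.

For large N, let L_N be the product, over the cones C ⊆ Z of depth N, of the partition lattices of the sets of sheets of f over C. Identifying the sheets in each block embeds L_N in E, with coarser partitions larger. By Lemma 3.1, E is the increasing union of the L_N.

By (T4), it suffices to treat P_N = P ∩ (L_N × Q) for each large N. For a ∈ L_N, let h(a) be its corank, that is, its total number of blocks minus the number of cones C. Then [W_a] = [Z] + h(a), so

P_N = {(a,b) ∈ L_N × Q : h(a) + [b] ≡ 0}.

We apply Lemma 4.2 to P_N with h(a,b) = h(a). If h(a) = 0, the morphism from (a,b) to **1** is injective, so the first hypothesis holds. The next three lemmas prepare for the second.

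**Lemma 4.3.** Let a ∈ L_N with h(a) > 0, and let e′ ∈ {1,e} divide h(a). Then

A_{e′} = {a′ ∈ L_N : a′ > a, a ≼ a′, e′ divides h(a′)}

is d-connected.

*Proof.* Dropping the condition a ≼ a′ gives a finite poset with a greatest element, which is contractible. It contains A_{e′} as a lower set. Add the missing elements a′ to A_{e′} in order of increasing rank. Each addition cones off the poset

{a″ : a < a″ < a′, e′ divides h(a″)}.

Some block of a′ contains at least m+1 blocks of a. So the interval [a,a′] has rank ℓe′ ≥ m for an integer ℓ, and ℓ ≥ d+3. This interval is a product of partition lattices, and the displayed poset consists of ℓ−1 of its ranks. By (T2) it is (ℓ−3)-connected, hence d-connected. Coning off a d-connected subcomplex does not change π_i for i ≤ d. ∎

**Lemma 4.4.** Let W be a nonempty object and c ∈ ℤ/e. The poset R_c(W) of objects V with ∅ ≠ V ⊊ W and [V] ≡ c is contractible. The same holds if V = ∅ is allowed.

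*Proof.* The sets V that are unions of cones of depth j form a rank-selected subposet of a Boolean lattice. The number of selected ranks tends to infinity with j. By (T2), the union R_c(W) of these subposets is contractible. Allowing V = ∅ either changes nothing or adds a least element. ∎

Fix b_0 ∈ Q, and let B = {b ∈ Q : b_0 ≼ b, W_b ≠ ∅}.

**Lemma 4.5.** For every b ∈ B and c ∈ ℤ/e, the poset

B_c(b) = {b′ ∈ B : b′ ≥ b, [b′] ≡ c}

is contractible.

*Proof.* Let B′_c(b) ⊆ B_c(b) consist of the b′ for which W_b → W_{b′} is not total. We first show that B′_c(b) is contractible.

For V ∈ R_c(W_b), compose b with the partial identity W_b → V. This enlarges no fibre, so the result lies in B′_c(b). We obtain a poset map R_c(W_b)^{op} → B′_c(b).

Let b′ ∈ B′_c(b), and let V′ be the domain of W_b → W_{b′}. It is nonempty and proper. The image of V lies below b′ exactly when V ⊇ V′. Such V correspond to the possibly empty objects properly contained in W_b ∖ V′ whose class is congruent to c − [V′]. These form a contractible poset by Lemma 4.4. By (T3) and Lemma 4.4 again, B′_c(b) is contractible.

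Now let b′ ∈ B_c(b), and consider the poset of elements of B′_c(b) above b′. If b′ ∈ B′_c(b), this poset has a least element. Otherwise W_b → W_{b′} is a total surjection, and the poset equals B′_c(b′), which is contractible by the first part. By (T3), B_c(b) ≃ B′_c(b). ∎

**The links.** Let x ≼ y in P_N have equal positive height. Then x = (a,b_0) and y = (a,b) for some a, b_0 and b. With A_1 as in Lemma 4.3,

Lk(x,y) = {(a′,b′) : a′ ∈ A_1, b′ ≥ b, b_0 ≼ b′, h(a′) + [b′] ≡ 0}.

If W_b = ∅, then b′ = b and e divides h(a). So Lk(x,y) ≅ A_e, which is d-connected.

Suppose that W_b ≠ ∅. Let Lk⁺ ⊆ Lk(x,y) be the subposet on which W_{b′} ≠ ∅, and let π: Lk⁺ → A_1 be the projection. We claim that π^{−1}((A_1)_{≤a′}) is contractible for every a′ ∈ A_1.

Put c = −h(a′). The poset in question contains π^{−1}(a′) ≅ B_c(b), which is contractible. For any of its elements (a″,b″), the elements of π^{−1}(a′) above (a″,b″) form a copy of B_c(b″), which is also contractible. The claim follows from (T3).

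By the claim and (T3), Lk⁺ ≃ A_1. Next, let z = (a′,b′) ∈ Lk(x,y), and consider the poset of elements of Lk⁺ below z. If z ∈ Lk⁺, it has a greatest element. Otherwise b′ is the greatest element of Q, and the poset is π^{−1}((A_1)_{≤a′}). It is contractible in both cases. Hence Lk(x,y) ≃ Lk⁺ ≃ A_1, which is d-connected.

Lemma 4.2 now applies. This proves Proposition 4.1 when Π contains "surjective".

### 4.4. The remaining categories

Let Π = ∅ or Π = {total}. In each of the following two steps, we show that Path_𝒟(f) is a homotopy retract of a space already known to be d-connected.

**Step 1: 𝒟 = 𝒞^Π.** Let 𝒮 = 𝒞^{Π∪{surjective}}. Write f = jf′, where f′: Y → im f is surjective and j is the inclusion.

Replacing W by im u defines a functor I: Fact_𝒟(f) → Fact_𝒮(f′). Composing with j defines a functor I′ in the other direction. Both preserve bounded chains, and I preserves **0** and **1**.

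The inclusions im u → W form a natural transformation ε: I′I → id, with ε_**0** the identity. Restrictions of bounded maps are bounded, so ε defines a simplicial map K_f × Δ¹ → K_f. By (T5), the identity of Map_{K_f}(**0**,**1**) is homotopic to

γ ↦ ε_**1** ∘ I′Iγ.

By (2), this map factors through Path_𝒮(f′), which is d-connected by §4.3.

**Step 2: 𝒟 = 𝒞^Π_r.** For a factorisation (u,W,v) of f in 𝒞^Π, put

ΦW = W ⊔ ⋯ ⊔ W ⊔ Z  (k−1 copies of W).

This object is nonempty and has class [Z], so it lies in 𝒟. Let ι: W → ΦW be the inclusion of the first copy. Let v̄: ΦW → Z be v on each copy of W and the identity on Z. Then

(u,W,v) ↦ (ιu, ΦW, v̄),  g ↦ g ⊔ ⋯ ⊔ g ⊔ id

defines a functor Φ: Fact_{𝒞^Π}(f) → Fact_𝒟(f) that preserves bounded chains.

On Fact_𝒟(f), the maps ι form a natural transformation id → Φ. They are injective, so they define a simplicial map K_f × Δ¹ → K_f.

The fold map ∇: ΦZ → Z is a morphism Φ**1** → **1**. It is k-to-one, hence bounded. The equation ∇ι_**1** = id therefore gives a 2-simplex of K_f. By (T5), the identity of Map_{K_f}(**0**,**1**) is homotopic to

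γ ↦ ∇ ∘ Φγ ∘ ι_**0**.

This map factors through Path_{𝒞^Π}(f), which is d-connected by Step 1. The proof of Proposition 4.1 is complete. ∎

**Corollary 4.6.** The monoid M^Π is almost compact.

*Proof.* Given d, take m as above and K = K_m(𝒞^Π_r). Proposition 4.1 gives τ_d K ≃ 𝒞^Π_r ≃ M^Π. So Map(M^Π,ℰ) ≃ Map(K,ℰ), naturally in locally d-truncated ℰ. Now apply Proposition 3.3. ∎

## 5. Constructing the resolution

We record two facts about cell attachments.

**(a)** Let F′ be obtained from F by attaching a q-cell (D,S). Filter F′ by the number t of letters from D ∖ S. The t-th step attaches F × (D × F)^t along the subset where some D-coordinate lies in S. So this step adds only cells of dimension at least tq to the underlying space. In particular, for any resolution, the fibres of F^q → M are (q−1)-connected.

**(b)** A simplicial monoid F built from finitely many cells is compact as an ∞-category: Map(F,−) preserves filtered colimits.

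To prove (b), let ΣT be the simplicial category with two objects 0 and 1, with Hom(0,1) = T, and with no other non-identity arrows. A functor ΣT → ℰ consists of two objects and a map from T to their mapping space. So ΣT is compact when T is finite. Attaching a cell is a pushout along the cofibration ΣS → ΣD, and hence a homotopy pushout [Lu1, §A.3.2]. Compact objects are closed under these.

Theorem A follows from Corollary 4.6 and the next proposition.

**Proposition 5.1.** Every almost compact monoid M has a resolution of finite type.

*Proof.* We construct F^q → M inductively, with finitely many cells and (q−1)-connected fibres. The union of the F^q is then a resolution of finite type.

The monoid M is the filtered union of its finitely generated submonoids. So some functor M → M isomorphic to the identity factors through one of them. Such a functor is conjugation by a unit, and is therefore surjective. Hence M is finitely generated. Let F^0 be the free monoid on a finite generating set.

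Suppose that p: F = F^q → M has been constructed. Choose a set of maps from triangulated q-spheres to fibres of p, representing all free homotopy classes of such maps. For each finite subset I of this set, let F_I → M be obtained from F by attaching the corresponding (q+1)-cells.

By (a), the fibres of F_I → M are (q−1)-connected, and F → F_I is surjective on π_q of each fibre. So the fibres of colim_I F_I → M are q-connected. Hence

colim_I τ_q F_I ≃ M.

By almost compactness, for some I there is a functor s: M → τ_q F_I whose composite to M is equivalent to the identity. The functor sp and the canonical functor F → τ_q F_I become equivalent in the colimit. By (b), they are equivalent after enlarging I.

On mapping spaces, the canonical map F → τ_q F_I is then homotopic to sp followed by conjugation by an invertible element. So it factors, up to homotopy, through the discrete set M. It follows that F → F_I is trivial on π_q of each fibre; for q = 0, this means constant on π_0. This map on π_q is also surjective. So the fibres of F_I → M are q-connected, and we take F^{q+1} = F_I. ∎

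## 6. Proof of Corollary B

Let M = M^Π, and take a resolution of finite type. By (a), the fibres of F^q → M are (q−1)-connected.

**Finite presentation.** We have M = π_0F^1. This monoid is presented by one generator for each 0-cell and one relation for each 1-cell.

**Finite derivation type.** The realisation of F^1 is a cube complex whose cubes are the words in the 0-cells and 1-cells. Its vertices are the words in the generators, and its edges are single applications of relations. Its squares express that applications in disjoint places commute. So its 2-skeleton is the Squier complex of the presentation.

Finite derivation type means that there are finitely many closed paths in the Squier complex such that filling all their two-sided translates by words makes each component simply connected [SOK, Pr].

Homotope the attaching loops of the finitely many 2-cells to closed edge paths. By (a), the effect on fundamental groups of passing from F^1 to F^2 is precisely to fill the two-sided translates of these paths. The components of F^2 are simply connected, so M has finite derivation type.

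**Type bi-FP∞.** We use the standard bimodule of differentials. Fix q ≥ 1, put F = F^q, and let

Ω = ker(ℤ[F × F] → ℤ[F]),

where the map is multiplication. This map is split by x ↦ (x,1). Hence H_0(Ω) = ker(ℤM ⊗ ℤM → ℤM), and H_i(Ω) = 0 for 0 < i < q.

In each simplicial degree j, the monoid F_j is free on a finite set of letters b. So Ω_j is the free ℤF_j-bimodule on the elements δb = b ⊗ 1 − 1 ⊗ b. Thus

Ω̄ = ℤM ⊗_{ℤF} Ω ⊗_{ℤF} ℤM

is a complex of finitely generated free ℤM-bimodules.

Filter Ω by adding the cells of F one at a time. The rule δ(xy) = δx·y + x·δy shows that this is a filtration by simplicial sub-bimodules. It is split in each degree, and the quotient belonging to a cell (D,S) is ℤ[F × F] ⊗ (ℤ[D]/ℤ[S]). The kernel of the surjection Ω → Ω̄ therefore has a finite filtration with quotients

ker(ℤ[F × F] → ℤ[M × M]) ⊗ (ℤ[D]/ℤ[S]).

These have no homology below degree q, because the fibres of F × F → M × M are (q−1)-connected. So H_i(Ω̄) ≅ H_i(Ω) for i < q, and

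Ω̄_q → ⋯ → Ω̄_0 → ℤM ⊗ ℤM → ℤM → 0  (6)

is exact. Since q is arbitrary, M is of type bi-FP∞.

A finitely presented monoid of type bi-FP∞ is of type bi-F∞ [GS, Theorem 7.15]. This implies left- and right-F∞ [GS, §7].

**Infinitely many dimensions are needed.** Suppose that M had a resolution F with cells of bounded dimension. Apply the construction above to F and normalise the complex Ω̄. Then (6) becomes a free bimodule resolution of ℤM of finite length.

This resolution is graded by M. The element x·δb·y has degree x b̄ y, where b̄ is the image of b in M, and x ⊗ y has degree xy. The part of degree 1 is a resolution of ℤ of finite length.

The group of units G = nV_{k,r} acts on this part by z ↦ gzg^{−1}. It permutes the ℤ-bases freely: in degree 1 the element x is right invertible, so gx = x forces g = 1. Hence G has finite cohomological dimension. This is impossible, because G has torsion. ∎
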